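\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bP{{\mathbb P}}
\def\bT{{\mathbf T}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cY{{\mathcal Y}}
\def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}}
\def\Rel{{\rm Rel}}
\def\SL{{\rm SL}}
\def\ev{{\rm ev}}
\def\fin{{\rm fin}}
\def\el{{\rm el}}
\def\tr{\operatorname{tr}}
\def\hot{\mathbin{\widehat\otimes}}

\begin{document}

\title[Hecke eigenforms]{Arithmetic partial differential equations on modular curves: Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hecke eigenforms, of every order and weight, among the differential modular forms of Buium and the partial differential modular forms of Buium and Simanca. Up to Tate twist, their eigenvalues are those of classical modular forms of level prime to $p$, and their eigenspaces are finite dimensional. They are sums of Frobenius twists of classical vector valued forms and of arithmetic Eichler integrals. Every newform of weight at least two has such an integral of order two, and it has one of order one exactly when its Galois representation splits at $p$. The method also determines, after inverting $p$, the algebra of Hecke covariant Siegel $\delta$-modular forms in every genus.
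\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main concepts and results}
This article takes up the theory of arithmetic partial differential equations on modular curves that Buium and Simanca built in \cite{BS} on the ordinary differential theory of \cite{difmod}. The equations are given by $\{\delta_p,\delta_q\}$-modular forms. These are homogeneous $p$-adic functions of the coefficients of an elliptic curve and of their iterates under a Fermat quotient $\delta_p$ and a derivation $\delta_q$. The forms of order $r$ and weight $w=\sum k_i\phi^i$ make up an infinite dimensional Banach space $M^r_{pq}(w)$. Those that involve $\delta_p$ alone make up a subspace $M^r_p(w)$. The Hecke operators $T_\ell$ act on both spaces. The isogeny covariant forms studied in \cite{difmod,Barcau,BS} are the simplest eigenforms: up to twist, they have the eigenvalues of a constant. Our purpose is to find all eigenforms.

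The product of a classical eigenform with a covariant form is an eigenform. Buium \cite{eigen} showed that there are others, by attaching to certain eigenforms of weight $2$ an eigenform of weight $0$ and order $2$. He later attached forms over a ramified ring to newforms mod $p$ of weight between $3$ and $p$ \cite{new}. Buium and Saha \cite{BSa} described the eigenvectors of order one among $\delta$-Fourier expansions mod $p$. As far as we know, the possible eigenvalues in characteristic zero had not been determined in any positive order.

We prove the following for all $r$ and $w$ (Theorems \ref{structure} and \ref{classical}, Corollary \ref{newform}).
\begin{enumerate}
\item {\it Classicality.} The eigenvalues of any eigenform in $M^r_{pq}(w)$ are $\ell^{(\deg w-\kappa)/2}a_\ell$, where the $a_\ell$ are those of a classical form of the same level and of some weight $\kappa\equiv\deg w$ mod $2$.
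\item {\it Finiteness.} Every generalized eigenspace of $M^r_{pq}(w)$ is finite dimensional. In $M^r_p(w)$ the sum of all of them is finite dimensional.
\item {\it Structure.} Every generalized eigenform is a sum of Frobenius twists of classical vector valued forms and of arithmetic Eichler integrals. The integrals are indexed by the relations $\sum\varphi^i[h_i]=0$ among the Frobenius translates of the de Rham classes of classical forms $h_i$.
\item {\it Multiplicities.} A cuspidal newform $h$ of weight $\kappa\geq2$ occurs in $M^r_p(2-\kappa)$, $r\geq1$, with multiplicity $r$ if its Galois representation splits at $p$, and with multiplicity $r-1$ otherwise.
\end{enumerate}
Regularity at the supersingular points is essential here. On the ordinary locus every $p$-adic eigenform of integral weight is a $\delta$-modular eigenform of order zero, and (1) fails.

In \S2 we give the jet space local coordinates in $(\bP^1)^{r+1}$, using the crystalline period map (cf.\ \cite{RZ}). The lines involved are those from which the basic covariant forms of \cite{difmod} are built; for another rigid analytic treatment of jet spaces, see \cite{DS}. These coordinates bring in a Casimir operator $\Omega$. In \S3 we show that Hecke eigenforms are eigenvectors of $\Omega$. We restrict them to supersingular points, as Serre \cite{Serre} and Howe \cite{Howe} did for other kinds of forms, and then use the link between infinitesimal characters and Sen weights found by Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS} and by Pan \cite{Pan}. The central step, in \S4, is that an eigenform cannot have two positive weights $k_i,k_j$. Otherwise, analogues of the Maass operators (cf.\ \cite{Brown}) would produce a classical form $h(\tau)$ such that both $h(\tau)$ and $h(p^{j-i}\tau)$ have level prime to $p$. The classification is deduced from this vanishing.

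In \S5 we apply the same coordinates to Siegel modular varieties. Buium and Vasiu \cite{BV}, continuing \cite{BB}, computed the asymptotic transcendence degree of the algebra $\mathbb I_g$ of Hecke covariant forms. They asked for its structure and for the exact ranks of its pieces (Problems (a) and (c) of their introduction). We show that, after inverting $p$, its part of order $r$ is the ring of symplectic invariants of $r+1$ Lagrangian subspaces. This gives all the ranks. We do not determine generators over the integral base ring.

\subsection{Review of terminology and notation}
Fix a prime $p\geq5$ and an integer $N\geq5$ prime to $p$. The letter $\ell$ always denotes a prime not dividing $Np$. Put $R=W(\overline{\mathbb F}_p)$, $K=R[1/p]$ and $C=\mathbb C_p$. Let $Y=Y_1(N)\subset X=X_1(N)$ be the modular curves over $\bZ_p$. Let $H$ be the first de Rham cohomology of the universal curve, canonically extended to $X$, with its connection $\nabla$ and Hodge line $\omega$. Put $M_\kappa=H^0(X_C,\omega^\kappa)$.

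The $p$-jet space $J^r$ of $Y$ is an affine formal scheme \cite{char}. Over an affine open set $U$ with \'etale coordinate $t$, its ring is the $p$-adic completion of $\cO(U)[\delta_pt,\dots,\delta_p^rt]$. Write $\phi(a)=a^p+p\delta_pa$, and define $\pi_i:J^r\to\widehat Y$ by $\pi_i^*=\phi^i$ for $0\leq i\leq r$. Let $\cJ$ and $\cY$ be the rigid generic fibres of $J^r$ and $\widehat Y$ over $C$. They are smooth connected affinoids, so a section of a vector bundle on either is determined by its formal expansion at one point. For $w=\sum_{i=0}^rk_i\phi^i$ put $\deg w=\sum k_i$ and
$$M^r_p(w)=H^0\Bigl(\cJ,\bigotimes_i\pi_i^*\omega^{k_i}\Bigr).$$
Adjoining all the variables $\delta_p^i\delta_q^jt$ with $1\leq i+j\leq r$ gives $M^r_{pq}(w)$ in the same way. These spaces contain the corresponding $R$-modules of \cite[\S2]{BS}. No condition is imposed at the cusps.

The Hecke correspondences are finite \'etale over $Y$, so they lift to jet spaces. We set
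\begin{equation}\label{hecke}
(T_\ell f)(E,\alpha)=\ell^{-1}\sum_u u^*f(E',u\circ\alpha),
\end{equation}
where $\alpha$ is the level structure and $u:E\to E'$ runs through the $\ell+1$ isogenies of degree $\ell$. On $M_\kappa$ this is the usual operator. An {\it eigenform} is a nonzero common eigenvector of the $T_\ell$. A form is {\it Hecke finite} if it lies in a finite dimensional space stable under all $T_\ell$. The superscript ``fin'' denotes the subspace of such forms.

\section{Operators}
\subsection{Period charts}\label{charts}
Since $\phi^it$ is $p^i\delta_p^it$ plus terms of lower order, the map $(\pi_0,\dots,\pi_r):\cJ\to\cY^{r+1}$ is \'etale. Modulo $p$, the map $\pi_{i+1}$ is $\pi_i$ followed by Frobenius. The $F$-crystal structure of $H$ therefore gives horizontal isomorphisms $\pi_{i+1}^*H\simeq\pi_i^*H$ on $\cJ$. We use them to identify all these bundles with $\pi_0^*H$, which thus contains the $r+1$ lines $\pi_i^*\omega$. In a horizontal frame near a point, the lines define a map
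$$\tau=(\tau_0,\dots,\tau_r)\quad\text{with values in }(\bP^1)^{r+1},$$
and $\tau_i$ factors through $\pi_i$. By the Kodaira--Spencer isomorphism, $\tau$ is a local isomorphism. We call it a {\it period chart}. Two period charts differ by an element of $G={\rm GL}_2$, acting diagonally.

A {\it homogeneous bundle} will mean a $G$-equivariant algebraic vector bundle over $\bQ_p$. Examples on $\bP^1$ are the representations of $G$, the tautological line bundle $\omega$, and $\Omega^1=\omega^2\otimes\det^{-1}$. An {\it operator} will mean an equivariant algebraic differential operator between homogeneous bundles.

A homogeneous bundle $\cE$ on $(\bP^1)^{r+1}$ gives, through the frame bundle of $\pi_0^*H$, a vector bundle on $\cJ$. Let $A(\cE)$ be its space of sections. Thus
$$M^r_p(w)=A(\omega^{k_0}\boxtimes\dots\boxtimes\omega^{k_r}).$$
An operator is a linear map on a bundle of principal parts, so it acts through $\nabla$ on the spaces $A(\cE)$. In a period chart it is given by its original formula. An isogeny of degree $\ell$ induces a horizontal isomorphism on $H$ that commutes with Frobenius, and so carries period charts to period charts. Hence (\ref{hecke}) defines $T_\ell$ on $A(\cE)$, and {\it operators commute with the $T_\ell$}.

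The cup product trivializes $\det H$. A twist by $\det$ multiplies $T_\ell$ by $\ell$ and $\pi_i^*$ by $p^i$. It does not affect Hecke finiteness, and we omit such twists when they do not matter.

For $r=0$, a homogeneous bundle $\cE$ gives a vector bundle on $X$, and we put $M(\cE)=H^0(X_C,\cE)$. This is a finite dimensional space of classical vector valued modular forms. As $\cE$ is filtered by line bundles $\omega^\kappa\otimes\det^m$, the Hecke module $M(\cE)$ is filtered by submodules of twists of the $M_\kappa$.

\subsection{Descent}
\begin{lemma}\label{bol}
Let $\cE$ be a homogeneous bundle on $\bP^1$, and let $S=H^0(\bP^1,\cE)$. There are operators
$$\beta:\cE\to V\otimes\omega^k,\qquad s:\cE\to S\otimes\cO,$$
with $V$ a representation and $k>0$, such that the kernel of $\beta$ on formal sections at any point is $S$, and $s$ takes each element of $S$ to the corresponding constant.
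\end{lemma}
\begin{proof}
For large $n\geq 0$, the bundle $\cE$ is a homogeneous subbundle of some $V\otimes\omega^{-n}$. Let $\beta$ be the restriction of Bol's operator $\partial_\tau^{n+1}:\omega^{-n}\to\omega^{n+2}$, tensored with $V$. A germ of a section of $\omega^{-n}$ agrees to order $n$ with a unique global section. This defines $s$ for $V\otimes\omega^{-n}$. Compose it with an equivariant projection onto $S$.
\end{proof}

On $(\bP^1)^{r+1}$ we consider from now on bundles $\cE=\cE_0\boxtimes\dots\boxtimes\cE_r$, and we write
$$S_i=H^0(\bP^1,\cE_i),\qquad W=\bigotimes_jS_j,\qquad W_i=\bigotimes_{j\neq i}S_j.$$
Let $\beta_i,s_i$ be the operators of Lemma \ref{bol} in the variable $\tau_i$. Let $\ev_i:S_i\otimes\cO\to\cE_i$ be evaluation, and $\ev=\prod\ev_i$. We say that $f\in A(\cE)$ is {\it polynomial in $\tau_j$} if $\beta_jf=0$. This means that, as a function of $\tau_j$ in a period chart, $f$ belongs to $S_j$. Pulling back by $\pi_i$ and applying the $\ev_j$, $j\neq i$, gives an injective Hecke equivariant map
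$$\phi^i:M(\cE_i\otimes W_i)\to A(\cE).$$

\begin{lemma}\label{fibres}
Let $\mathcal V$ be a vector bundle on $\cY$. A section of $\pi_i^*\mathcal V$ that is locally constant along the fibres of $\pi_i$ is the pullback of a unique section of $\mathcal V$.
\end{lemma}
\begin{proof}
All points of the fibre over $y\in\cY(C)$ map under $\pi_0$ to one residue disc. Choose an \'etale coordinate $t$ on an open set of $Y$ containing the reduction of $y$. The jet space of the affine line is the scheme of Witt vectors of length $r+1$, and $\phi^it$ is the $i$th ghost component. So the fibre is the space of Witt vectors over $\cO_C$ with $i$th ghost component $t(y)$. It is nonempty. Any two of its points $x,x'$ are joined inside it by the disc $x+[a](x'-x)$, $|a|\leq1$. Hence the section is constant on each fibre.

The map $\pi_i$ is smooth and surjective. The two pullbacks of the section to the reduced space $\cJ\times_\cY\cJ$ agree at all points, so they are equal. Faithfully flat descent for rigid spaces \cite{BG} completes the proof.
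\end{proof}

\begin{lemma}\label{cusps}
Let $\mathcal V$ be a homogeneous bundle on $\bP^1$, and $V$ a representation.
\begin{enumerate}
\item Every Hecke finite section of $\mathcal V$ on $\cY$ belongs to $M(\mathcal V)$.
\item If $\xi$ is a section of $V$ on $\cY$ and $\nabla\xi$ is algebraic on $Y_C$, then so is $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand sections on ${\rm Tate}(q^N)$, with all its level structures. We get Laurent series whose coefficients $a_n$ are bounded and tend to $0$ as $n\to-\infty$. A section whose polar parts are finite is algebraic, and it extends to $X_C$ if they vanish. Indeed, in an integral model the corresponding extension exists modulo each power of $p$, and formal GAGA applies.

For (1), take $\ell\equiv1$ mod $N$. It suffices to show that $T_\ell$ has no eigenvector in the space of polar parts. By filtering $\mathcal V$ we may assume $\mathcal V=\omega^k$. Then $T_\ell$ replaces $a_n$ by $a_{n\ell}+\ell^{k-1}a_{n/\ell}$ \cite[\S1.11]{Katz}, so an eigenvalue $\lambda$ has $|\lambda|\leq1$. Among the $n<0$ for which $|a_n|$ is largest, take the least. The new coefficient of index $n\ell$ has absolute value $|a_n|>|\lambda a_{n\ell}|$, a contradiction.

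For (2), in the canonical frame $\nabla$ multiplies the $n$th coefficient by $n+\nu$, with $\nu$ a constant nilpotent matrix. So $\xi$ has finite polar parts.
\end{proof}

\begin{proposition}\label{descent}
If $f\in A(\cE)^\fin$ is polynomial in every $\tau_j$ with $j\neq i$, then $f\in\phi^iM(\cE_i\otimes W_i)$.
\end{proposition}
\begin{proof}
The section $(\prod_{j\neq i}s_j)f$ of $\pi_i^*(\cE_i\otimes W_i)$ depends locally on $\tau_i$ only. It descends to $\cY$ by Lemma \ref{fibres}, and Lemma \ref{cusps} applies.
\end{proof}

The same two lemmas show that a horizontal section of a representation $V$ on $\cJ$ is algebraic on $Y_C$. Since the monodromy is Zariski dense in $\SL_2$, these sections form the space $V^{\SL_2}$.

\subsection{Integrals}
For $\kappa\geq2$, the Kodaira--Spencer isomorphism embeds $\omega^\kappa$ in $\Sym^{\kappa-2}H\otimes\Omega^1_X(\log)$. It induces the classical injection
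$$M_\kappa\to H^1_{dR}(Y_C,\Sym^{\kappa-2}H),\qquad h\mapsto[h].$$
Let $\varphi$ be the crystalline Frobenius on the target, extended $C$-linearly from $\bQ_p$. Put
$$\Rel^r_\kappa=\Bigl\{{\bf h}=(h_0,\dots,h_r)\in M_\kappa^{r+1}\ :\ \sum\varphi^i[h_i]=0\Bigr\}.$$

\begin{lemma}\label{integrals}
There is $I_{\bf h}\in A(\Sym^{\kappa-2})$ with $\nabla I_{\bf h}=\sum\pi_i^*h_i$ if, and only if, ${\bf h}\in\Rel^r_\kappa$. It is unique, up to a constant when $\kappa=2$.
\end{lemma}
\begin{proof}
Choose a lift ${\rm Fr}$ of Frobenius to the affine formal scheme $\widehat Y$. It defines a section of $\pi_0$, so $\pi_0^*$ is injective on de Rham cohomology. Restriction from $H^1_{dR}(Y_C,\Sym^{\kappa-2}H)$ to the de Rham cohomology of $\cY$ is injective by Lemma \ref{cusps}(2), and it carries $\varphi$ to the map induced by ${\rm Fr}$. The maps $\pi_i$ and ${\rm Fr}^i\circ\pi_0$ agree modulo $p$, so they induce the same map on cohomology with coefficients in a crystal. Hence the class of $\sum\pi_i^*h_i$ is $\pi_0^*\sum\varphi^i[h_i]$. Uniqueness follows from the description of horizontal sections.
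\end{proof}

We call $I_{\bf h}$ an {\it arithmetic Eichler integral}. The use of a polynomial in Frobenius to make a class exact is familiar from Coleman integration \cite{Coleman}.

\section{Eigenvalues}
\subsection{The Casimir operator}
Let $\Omega$ be the Casimir element of $\mathfrak{sl}_2$, normalized to act on $\Sym^a$ as $(a+1)^2$. On sections of $\omega^k$, a basis of $\mathfrak{sl}_2$ acts by $\partial_\tau$, $2\tau\partial_\tau+k$ and $\tau^2\partial_\tau+k\tau$, and $\Omega$ acts as $(k-1)^2$. Through the diagonal action, $\Omega$ is an operator on every $\cE$, and it commutes with all operators.

Let ${\rm wt}(\cE)$ be the finite set of $e$ such that $\omega^e$ is a graded piece of the restriction of $\cE$ to the diagonal $\bP^1\subset(\bP^1)^{r+1}$.

\begin{lemma}\label{leading}
Let $F$ be a formal section of $\cE$ at a point of the diagonal, vanishing along the diagonal to order exactly $n$. If $Q(\Omega)F=0$ for a polynomial $Q$, then $Q((e+2n-1)^2)=0$ for some $e\in{\rm wt}(\cE)$.
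\end{lemma}
\begin{proof}
The conormal bundle of the diagonal is a sum of copies of $\Omega^1$. So the leading term of $F$ is a nonzero section of a bundle filtered by the $\omega^{e+2n}$. Take its first nonzero graded component.
\end{proof}

Such points occur in $\cJ$. Division by the canonical subgroup is a lift $\psi$ of Frobenius to the ordinary locus of $\widehat Y$ \cite{Katz}. It defines a {\it canonical section} of $J^r$ over that locus, on which $\pi_i=\psi^i$. Along this section the isomorphisms of \S\ref{charts} are induced by the canonical isogenies. Hence all the lines $\pi_i^*\omega$ coincide there.

\begin{theorem}\label{casimir}
For each system $\lambda=(\lambda_\ell)$ of elements of $C$ there is $c(\lambda)\in C$ such that, for all $r$ and $\cE$, the operator $\Omega$ acts on the $\lambda$-eigenspace of $A(\cE)$ as $c(\lambda)$. Consequently, every Hecke finite form is killed by a nonzero polynomial in $\Omega$.
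\end{theorem}

\subsection{Supersingular points}\label{ss}
Fix a supersingular curve $E_0$ over $\overline{\mathbb F}_p$. Let $\mathbb D=H^1_{cris}(E_0/R)$, with its Frobenius $\Phi$. Let $D$ be the quaternion algebra over $\bQ$ ramified at $p$ and $\infty$. The automorphism group $\Delta$ of $(\mathbb D,\Phi)$ is the unit group of the maximal order $\cO_D$ of $D\otimes\bQ_p$, and ${\rm Lie}(\Delta)\otimes C={\rm End}(\mathbb D\otimes_RC)$.

Let $Z$ be the set of isomorphism classes of triples $z=(E,\alpha,\iota)$, where $(E,\alpha)\in Y(\overline{\mathbb F}_p)$ and $\iota:\mathbb D\to H^1_{cris}(E/R)$ is an isomorphism of Dieudonn\'e modules. The group $\Delta$ acts freely on the right, with finitely many orbits. Formula (\ref{hecke}) defines $T_\ell$ on functions on $Z$. One has
$$Z\simeq D^\times\backslash(D\otimes\mathbb A_f)^\times/U^p$$
for a compact open subgroup $U^p$ away from $p$, compatibly with these actions \cite{Serre,Howe}.

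\begin{proposition}\label{sen}
For each $\lambda$ there is $c(\lambda)$ such that $\Omega F=c(\lambda)F$ for every locally analytic function $F:Z\to C$ with $T_\ell F=\lambda_\ell F$ for all $\ell$.
\end{proposition}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{casimir}]
Let $\xi\subset\mathbb D$ be a line lifting the Hodge filtration. By Serre--Tate and Grothendieck--Messing theory, each $z\in Z$ determines a point $P(z,\xi)\in Y(R)$ that lifts $(E,\alpha)$ and has Hodge line $\iota\xi$. Taking its jet gives a point of $\cJ$. At that point $\iota$ identifies the $r+1$ lines with
$$\tau(\xi)=(\xi,\Phi\xi,\dots,\Phi^r\xi),$$
which does not depend on $z$. Evaluating $f\in A(\cE)$ therefore gives a function $f_\xi$ on $Z$ with values in the fibre of $\cE$ at $\tau(\xi)$. By construction $(T_\ell f)_\xi=T_\ell f_\xi$.

The crystalline identification between the fibres of $H$ at congruent $R$-points is parallel transport for $\nabla$ \cite{BO}. Let $F_z$ be the expression of $f$ in the period chart at $P(z,\xi)$ given by $\iota$. We have $P(z\gamma,\xi)=P(z,\gamma\xi)$, and $\gamma\in\Delta$ commutes with $\Phi$. So for $\gamma$ near $1$,
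\begin{equation}\label{orbit}
f_\xi(z\gamma)=\gamma^{-1}F_z(\gamma\tau(\xi)).
\end{equation}
Thus $f_\xi$ is locally analytic. As $\Omega$ is invariant under the antipode, $\Omega f_\xi=(\Omega f)_\xi$. If $f$ has eigenvalues $\lambda$, Proposition \ref{sen} shows that $\Omega f-c(\lambda)f$ vanishes at the jets of all supersingular $R$-points.

A section with this property is zero. Indeed, move such a point by adding $a\in p^nW(\mathbb F_{p^{r+1}})$ to its coordinate $t$, with $n$ large. The local coordinates $\phi^it$ of its jet change by $(a,\phi a,\dots,\phi^ra)$. These vectors form a $\bZ_p$-lattice that spans $C^{r+1}$, and a convergent power series vanishing on such a lattice is zero.

Finally, let $\mathfrak m$ be the ideal generated by the $T_\ell-\lambda_\ell$. If $\mathfrak m^nf=0$, then $\mathfrak m^{n-1}(\Omega-c(\lambda))f=0$. The last assertion follows by induction.
\end{proof}

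\subsection{Sen weights}
Proposition \ref{sen} is an instance of the principle established in \cite{DPS,Pan}; see also \cite{PQ}. We need it for all $C$-valued systems, including Eisenstein ones, so we give a proof along the lines of those papers.

We use the following result of Sen \cite{Sen}. Let $\cR$ be a Banach algebra over $\bQ_p$, not necessarily commutative, and let $\rho:{\rm Gal}(\overline\bQ_p/\bQ_p)\to\cR^\times$ be a continuous homomorphism. There is a canonical element $\Theta\in\cR\hot C$, compatible with continuous homomorphisms of algebras, which is the usual Sen operator when $\cR$ is a matrix algebra over a finite extension of $\bQ_p$.

\begin{proof}[Proof of Proposition \ref{sen}]
Put $\Delta_n=1+p^n\cO_D$, $n\geq1$. Let $B$ be the Banach space of $\bQ_p$-valued functions on $Z$ that are given, on each orbit $z\Delta_n$, by a restricted power series in the coordinates of $p^{-n}(\gamma-1)$. Every locally analytic function lies in $B\hot C$ for all large $n$. Let $\bT$ be the norm closure of $\bQ_p[T_\ell:\ell\nmid Np]$ in ${\rm End}(B)$, and $\bT^\circ$ its unit ball. It suffices to prove that $\Omega$ acts on $B\hot C$ as an element of $\bT\hot C$.

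Since $T_\ell$ commutes with $\Delta$, it is a matrix of $\bZ_p$-linear combinations of left translations by $\Delta_n$. A translation by an element of $\Delta_{n+m}$ is congruent to $1$ modulo $p^m$ in the operator norm. So the closure $\mathbb T\subset\bT^\circ$ of $\bZ_p[T_\ell:\ell\nmid Np]$ is compact.

The functions that are polynomial on each orbit are dense in $B$. After extension of scalars, they are spanned by classical automorphic eigenforms on $D^\times$, of types $\Sym^a\otimes\det^b$. By the theorems of Jacquet--Langlands, Deligne and Faltings \cite{Faltings}, each such eigenform $\pi$ has a semisimple representation
$$\rho_\pi:{\rm Gal}(\overline\bQ/\bQ)\to{\rm GL}_2(L_\pi),\qquad[L_\pi:\bQ_p]<\infty.$$
It is unramified outside $Np$, its Frobenius traces are the eigenvalues of the $T_\ell$, and its Hodge--Tate weights differ by $a+1$. (For forms that factor through the reduced norm, $\rho_\pi$ is a sum of two characters.) By density, $\bT$ injects continuously into $\prod L_\pi$. Put $\rho=(\rho_\pi)$. By the compactness of $\mathbb T$ and Chebotarev's theorem, $\tr\rho$ is a continuous map to $\mathbb T$.

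For $m\geq0$, let $\Gamma_m$ be the set of $\sigma$ such that
$$\tr\rho(\sigma\sigma')-\tr\rho(\sigma')\in p^{3m}\bT^\circ\quad\text{for all }\sigma'.$$
It is a neighbourhood of $1$, and $\Gamma_0$ is the whole group. Let $\cR^\circ\subset\prod{\rm Mat}_2(L_\pi)$ be the $\bZ_p$-algebra generated by the elements $p^{-m}(\rho(\sigma)-1)$, for $m\geq0$ and $\sigma\in\Gamma_m$.

We claim that $\tr\cR^\circ\subset\bT^\circ$. For a product of at most three generators, this is seen by cyclically moving to the front the factor with the largest $m$. For longer products, use induction and the identities for $2\times2$ matrices
\begin{align*}
\{x,y\}:=xy+yx&=\tr(x)y+\tr(y)x+\tr(xy)-\tr(x)\tr(y),\\
2xyz&=\{xy,z\}-\{zx,y\}+\{yz,x\}.
\end{align*}
They express a product of three generators as a $\bT^\circ$-linear combination of shorter products. This proves the claim.

Let $\cR$ be the Banach algebra obtained by completing $\cR^\circ$ $p$-adically and inverting $p$. Then $\rho$ is a continuous homomorphism to $\cR^\times$, and the trace extends to a continuous map $\cR\to\bT$. The trace form is nondegenerate on the semisimple algebra spanned by the image of $\rho_\pi$. So $\cR^\circ$ has bounded image in ${\rm Mat}_2(L_\pi)$, and the projection extends to $\cR$.

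Let $\Theta$ be Sen's element for the restriction of $\rho$ to a decomposition group at $p$. Then $2\tr(\Theta^2)-\tr(\Theta)^2$ lies in $\bT\hot C$. It acts on $\pi$ by the square of the difference of the Hodge--Tate weights, that is, by $(a+1)^2$. So does $\Omega$. By density the two bounded operators are equal.
\end{proof}

\section{Eigenforms}
\subsection{Vanishing}
\begin{theorem}\label{vanishing}
Let $V$ be a representation, and suppose that at least two of the integers $k_0,\dots,k_r$ are positive. Then
$$A(V\otimes(\omega^{k_0}\boxtimes\dots\boxtimes\omega^{k_r}))^\fin=0.$$
\end{theorem}
\begin{proof}
Put $\Sigma=\{l:k_l>0\}$. Call a form {\it reduced} if it is polynomial in $\tau_l$ for all $l\notin\Sigma$. If a form is not polynomial in such a variable, Bol's operator turns it into a nonzero form with larger $\Sigma$. So if the theorem fails, it fails for a reduced form. Among all nonzero reduced Hecke finite forms with $|\Sigma|\geq2$, of any weight, choose $f$ with $|\Sigma|$ least.

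Take $i<j$ in $\Sigma$, and write $x=\tau_i$, $y=\tau_j$, $a=k_i$, $b=k_j$. We expand forms as formal series at a point of the canonical section, in a chart where all the $\tau_l$ vanish at that point.

\medskip
{\it Step 1: a partial Casimir operator.} Let $\Omega_{ij}$ be the Casimir operator for the action of $\SL_2$ on the variables $x,y$ alone, in weights $(a,b)$. It is $G$-equivariant, so it is an operator in the sense of \S\ref{charts}. On series divisible by $(x-y)^m$ it acts, modulo $(x-y)^{m+1}$, as
$$c_m=(a+b+2m-1)^2.$$
Since $a+b\geq2$, these numbers are distinct.

By Theorem \ref{casimir}, $Q(\Omega)f=0$ for some $Q\neq0$. The form $\prod_{m<n}(\Omega_{ij}-c_m)f$ is also killed by $Q(\Omega)$, and it vanishes to order at least $n$ along the diagonal. By Lemma \ref{leading} it is zero for large $n$. Applying a polynomial in $\Omega_{ij}$ to $f$, we may thus assume that $f$ is an eigenvector of $\Omega_{ij}$. It remains reduced and Hecke finite.

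Write $f=(x-y)^mu$ with $v:=u|_{y=x}\neq0$. The series $v$ depends on $x$, and on the other variables as parameters. Put $\kappa=a+b+2m$. The series $u$ has weights $(a+m,b+m)$, and its $\Omega_{ij}$-eigenvalue is $(\kappa-1)^2$.

\medskip
{\it Step 2: moving the weight to one variable.} In weights $(a',b')$ consider
$$\mathsf R=(x-y)\partial_x+a'=(x-y)^{1-a'}\circ\partial_x\circ(x-y)^{a'}.$$
Multiplication by $x-y$ lowers both weights by $1$ and is equivariant, and $\partial_x$ is equivariant from weight $0$ to weight $2$. So $\mathsf R$ is an operator from weights $(a',b')$ to weights $(a'+1,b'-1)$. It commutes with multiplication by $x-y$ and with $\Omega_{ij}$. On restrictions to $y=x$ it acts as multiplication by $a'$.

It follows that $\mathsf R^{b+m}u$ has weights $(\kappa,0)$ and eigenvalue $(\kappa-1)^2$, and that it restricts to $\epsilon_1v$, where $\epsilon_1=(a+m)(a+m+1)\cdots(\kappa-1)\neq0$. The series $\epsilon_1v(x)$, constant in $y$, has the same three properties. The difference is divisible by $x-y$, and $(\kappa+2n-1)^2\neq(\kappa-1)^2$ for $n\geq1$. So the difference is zero. Let $\mathsf L$ be the operator obtained from $\mathsf R$ by exchanging the two variables. We obtain nonzero Hecke finite forms
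\begin{equation}\label{slide}
\mathsf R^{b+m}f=\epsilon_1(x-y)^mv(x),\qquad\mathsf L^{a+m}f=\epsilon_2(x-y)^mv(y).
\end{equation}
The first has weights $(\kappa-m,-m)$ and is polynomial in $y$. It is therefore reduced, with positive weights indexed by $\Sigma\setminus\{j\}$. By minimality, $\Sigma=\{i,j\}$.

\medskip
{\it Step 3: comparison of levels.} Put $U=V\otimes\bigotimes_{l\neq i,j}H^0(\bP^1,\omega^{k_l})$, and regard $v$ as a series in one variable with values in $U$. Proposition \ref{descent} applies to both forms in (\ref{slide}). As a polynomial in $y$, the factor $(x-y)^m$ spans the line $\omega^m\subset\Sym^m$ over the point $x$. So we obtain $h_1,h_2\in M(\omega^\kappa\otimes U)$ such that
$$\pi_i^*h_1=v(\tau_i),\qquad\pi_j^*h_2=v(\tau_j).$$
Restrict to the canonical section, where $\tau_i=\tau_j$. We find that $h_1(E)$ is the pullback of $h_2(E')$ along $E\to E'$, for a nonconstant formal family of cyclic isogenies of degree $p^{j-i}$. The curve classifying these isogenies is irreducible, so the identity holds for all of them.

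Choose an isomorphism $C\simeq\mathbb C$. Then $h_1$ is a $\Gamma_1(N)$-invariant holomorphic section of $\omega^\kappa\otimes U$ over the upper half plane. It is also the transform of another such section by $\tau\mapsto p^{j-i}\tau$. Hence it is invariant under $\tau\mapsto\tau+1/p$.

The stabilizer of $h_1$ in $\SL_2(\mathbb R)$ thus contains an element of trace $2+N/p$, no nontrivial power of which lies in $\Gamma_1(N)$. It contains the lattice $\Gamma_1(N)$ with infinite index, so it is not discrete. Its Lie algebra is then nonzero and stable under $\Gamma_1(N)$, so it is all of $\mathfrak{sl}_2$. An $\mathfrak{sl}_2$-invariant germ of a homogeneous bundle extends to a global section on $\bP^1$. But $\omega^\kappa\otimes U$ has no nonzero global section, as $\kappa>0$. Hence $h_1=0$ and $v=0$, a contradiction.
\end{proof}

\subsection{Classification}
Define the space of {\it elementary forms} by
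$$A(\cE)^\el=\sum_{i=0}^r\phi^iM(\cE_i\otimes W_i)\subset A(\cE)^\fin.$$

\begin{theorem}\label{structure}
Let $\cE=\cE_0\boxtimes\dots\boxtimes\cE_r$.
\begin{enumerate}
\item Each summand of $A(\cE)^\el$ contains $W^{\SL_2}$, and the sum is direct modulo this subspace.
\item The rule $\iota\otimes{\bf h}\mapsto\ev\,\iota(I_{\bf h})$ defines an isomorphism
$$\bigoplus_{\kappa\geq2}\Hom_{\SL_2}(\Sym^{\kappa-2},W)\otimes\Rel^r_\kappa\ \simeq\ A(\cE)^\fin/A(\cE)^\el.$$
\end{enumerate}
In particular, $A(\cE)^\fin$ is finite dimensional.
\end{theorem}
\begin{proof}
The containments in (1) are clear. If $\sum\phi^ih_i=0$, then each term is polynomial in all the variables, being minus the sum of the others. It is then a horizontal section of $W$, and lies in $W^{\SL_2}$. This proves (1).

Let $\mathcal I$ be the space of $I\in A(W)$ such that
\begin{equation}\label{nabla}
\nabla I=\sum\pi_i^*\eta_i\quad\text{with }\eta_i\in M(W\otimes\Omega^1).
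\end{equation}
It is finite dimensional and Hecke stable. So $\ev(\mathcal I)\subset A(\cE)^\fin$, and the map in (2) is well defined.

\medskip
{\it Surjectivity.} Let $f\in A(\cE)^\fin$. For $i\neq j$, the target of $\beta_i\beta_j$ embeds in a bundle of the type in Theorem \ref{vanishing}. Hence $\beta_i\beta_jf=0$, that is, $\beta_jf$ is polynomial in $\tau_i$. If $D_i$ is any operator in $\tau_i$ that kills $S_i$, then $\beta_jD_if=D_i\beta_jf=0$. So $D_if$ is polynomial in all the variables other than $\tau_i$, and Proposition \ref{descent} applies to it.

Take first $D_i=u_i:=1-\ev_is_i$. We get $u_if\in A(\cE)^\el$, and $u_iu_jf=0$ for $i\neq j$. Putting $I=s_0s_1\cdots s_rf\in A(W)$, we have
$$\ev(I)=\prod_i(1-u_i)f=f-\sum_iu_if.$$
Take next $D_i=d_is_i$, where $d_i$ is the differential in $\tau_i$. This shows that $d_iI=\pi_i^*\eta_i$ with $\eta_i\in M(W\otimes\Omega^1)$. Thus $I\in\mathcal I$, and $f\in A(\cE)^\el+\ev(\mathcal I)$.

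Consider the Hodge filtration of $\Sym^nH$ on $X$. By Kodaira--Spencer, $\nabla$ maps ${\rm Fil}^1$ isomorphically onto $(\Sym^nH/{\rm Fil}^n)\otimes\Omega^1_X(\log)$, since it does so on graded pieces. Therefore
$$M(\Sym^n\otimes\Omega^1)=\nabla M(\Sym^n)+M_{n+2}.$$
Subtracting from $I$ an element of $\pi_i^*M(W)$ changes $\ev(I)$ by an elementary form. So we may assume that each $\eta_i$ lies in $\bigoplus_\kappa\Hom_{\SL_2}(\Sym^{\kappa-2},W)\otimes M_\kappa$. By Lemma \ref{integrals}, $I$ is then a combination of the $\iota(I_{\bf h})$, up to an element of $W^{\SL_2}$.

\medskip
{\it Injectivity.} Suppose that $I$ satisfies (\ref{nabla}) and that $\ev(I)=\sum\phi^ih_i$ is elementary. As $h\mapsto[h]$ is injective on each $M_\kappa$, it suffices to show that $\eta_i\in\nabla M(W)$ for all $i$.

In a period chart write $I=\sum I_i(\tau_i)$, with $dI_i=\eta_i$. As in the proof of (1), each $\ev_iI_i-h_i$ is an element $w_i$ of $W$. The operator $s_i\ev_i-1$ on $W\otimes\cO$ kills constants, so it equals $D\circ d$ for a unique operator $D$. Applying $s_i$, we find
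$$I_i=s_ih_i-D\eta_i+w_i.$$
Hence $\eta_i=\nabla(s_ih_i-D\eta_i)$, and $s_ih_i-D\eta_i\in M(W)$.
\end{proof}

\subsection{Partial differential forms}
On a smooth curve with \'etale coordinate $t$, let $\cG_{n,d}$ be the bundle of polynomials in $\delta_qt,\dots,\delta_q^nt$ that are isobaric of weight $d$, where $\delta_q^jt$ has weight $j$. It is functorial for \'etale maps. So on $Y$ it is the bundle attached to the homogeneous bundle $\cG_{n,d}$ of $\bP^1$. For $r\geq1$ and ${\bf d}=(d_0,\dots,d_r)$, put
$$\cE_{\bf d}=(\omega^{k_0}\otimes\cG_{r,d_0})\boxtimes(\omega^{k_1}\otimes\cG_{r-1,d_1})\boxtimes\dots\boxtimes(\omega^{k_r}\otimes\cG_{0,d_r}).$$
Then $A(\cE_{\bf d})$ is a space of forms in $M^r_{pq}(w)$ that are polynomials in the $\phi^i\delta_q^jt$, $j\geq1$. For ${\bf d}=0$ it is $M^r_p(w)$.

\begin{theorem}\label{classical}
We have
$$M^r_{pq}(w)^\fin=\bigoplus_{\bf d}A(\cE_{\bf d})^\fin,$$
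where each summand is described by Theorem \ref{structure}. Every generalized eigenspace is finite dimensional. Every eigenform has eigenvalues $\ell^{(\deg w-\kappa)/2}a_\ell$, where $\kappa\equiv\deg w$ mod $2$ and the $a_\ell$ are the eigenvalues of an eigenform in $M_\kappa$.
\end{theorem}
\begin{proof}
Consider the locus where all $\delta_p^i\delta_q^jt$ with $j\geq1$ vanish. It is a copy of $\cJ$. After inverting $p$, the $\phi^i\delta_q^jt$ with $j\geq1$ are formal coordinates transverse to it. Taylor expansion in these coordinates is a Hecke equivariant injection
$$M^r_{pq}(w)\to\prod_{\bf d}A(\cE_{\bf d}).$$
Filtering $\cG_{n,d}$ by the degree of monomials gives graded pieces $(\Omega^1)^{\otimes e}$ with $ne\geq d$. So all elements of ${\rm wt}(\cE_{\bf d})$ are at least $\deg w+2(\sum d_i)/r$. By Theorem \ref{casimir} and Lemma \ref{leading}, applied at a point of the canonical section, a given system $\lambda$ occurs in $A(\cE_{\bf d})$ for only finitely many $\bf d$. This proves the first two assertions.

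By Theorem \ref{structure}, $A(\cE_{\bf d})^\fin$ is filtered by Hecke subquotients of spaces $M(\omega^\kappa\otimes\det^m)$. The centre of $G$ acts on $\cE_{\bf d}$, on $W$ and on $\cE_i\otimes W_i$ with weight $\deg w$, and trivially on $\Omega^1$. So $\kappa+2m=\deg w$, which gives the last assertion.
\end{proof}

\subsection{Newforms}
\begin{corollary}\label{newform}
Let $h$ be a cuspidal newform of level $N$ and weight $\kappa\geq2$, with eigenvalues $a_\ell$ and $p$-adic Galois representation $\rho_h$. For $r\geq1$, the eigenspace of $M^r_p(2-\kappa)$ with eigenvalues $\ell^{1-\kappa}a_\ell$ has dimension $r$ if the restriction of $\rho_h$ to ${\rm Gal}(\overline\bQ_p/\bQ_p)$ is a sum of two characters. It has dimension $r-1$ otherwise.
\end{corollary}
\begin{proof}
Here $W=\Sym^{\kappa-2}$ up to twist. The elementary forms involve only classical weights at most $\kappa-2$, so they contain no twist of the system of $h$. The eigenspace is therefore the $h$-part of $\Rel^r_\kappa$. Its dimension is $r+1$ minus the dimension of the span of $[h],\varphi[h],\dots,\varphi^r[h]$.

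The $h$-part of $H^1_{dR}$ is a two dimensional admissible filtered $\varphi$-module, corresponding to $\rho_h$ up to twist and duality \cite{Scholl}. Its filtration jumps at $0$ and $\kappa-1$, and ${\rm Fil}^{\kappa-1}$ is spanned by $[h]$. If the representation splits, this line is $\varphi$-stable. Conversely, if the line is stable, admissibility forces its slope to be $\kappa-1$ and the other slope to be $0$. The two eigenlines are then admissible, and the representation splits.
\end{proof}

For $r=2$ this extends the existence theorem of \cite{eigen} to all weights. For $r=1$ it recasts Greenberg's question on local splitting (see \cite{GV}): is a newform with an integral of order one necessarily of CM type?

\section{Higher genus}
Let $\deg w$ be even. A Siegel $\delta$-modular form of genus $g$, order $r$ and weight $w$ \cite{BB,BV} is a functorial rule on principally polarized abelian schemes $B$ over prolongation sequences of $R$-algebras, equipped with a basis $\underline\omega$ of $1$-forms. It is multiplied by $\det(\lambda)^{-w}$ when the basis is changed by $\lambda$. Equivalently, it is a section of $\bigotimes\pi_i^*(\det\omega)^{k_i}$ on the jet space of the moduli stack. It is {\it Hecke covariant} if
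$$f(B,u^*\underline\omega')=\deg(u)^{-\deg w/2}f(B',\underline\omega')$$
for every isogeny $u:B\to B'$ of degree prime to $p$ that respects the polarizations up to an integer factor. Let $\mathbb I^r_g(w)$ be the $R$-module of these forms, and $\mathbb I^r_g=\bigoplus_w\mathbb I^r_g(w)$.

Let $\mathbf L$ be the Lagrangian Grassmannian of $K^{2g}$, and $\mathcal L$ the determinant of its tautological bundle. For $k\geq0$, the space $H^0(\mathbf L,\mathcal L^{-k})$ is the irreducible representation $V(k\varpi_g)$ of ${\rm Sp}_{2g}$.

\begin{theorem}\label{siegel}
There are isomorphisms, compatible with products,
$$\mathbb I^r_g(w)\otimes K\simeq H^0(\mathbf L^{r+1},\mathcal L^{k_0}\boxtimes\dots\boxtimes\mathcal L^{k_r})^{{\rm Sp}_{2g}}.$$
Thus $\mathbb I^r_g(w)=0$ if some $k_i>0$. Otherwise its rank is the multiplicity of the trivial representation in $\bigotimes_iV(-k_i\varpi_g)$. The $K$-algebra $\mathbb I^r_g\otimes K$ is finitely generated.
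\end{theorem}
\begin{proof}
Take a connected component, over $R$, of the moduli scheme with full level $N$. It is smooth, its special fibre is irreducible \cite{FC}, and it is a finite \'etale cover of the stack. The generic fibre of its jet space is smooth and connected. The construction of \S\ref{charts} applies with ${\rm GSp}_{2g}$ and $\mathbf L$ in place of ${\rm GL}_2$ and $\bP^1$.

An ${\rm Sp}_{2g}$-invariant section transforms under ${\rm GSp}_{2g}$ by the power of the similitude character dictated by the centre. So it gives a form that is independent of the level structure and Hecke covariant. The form is integral after multiplication by a power of $p$. This defines a map from the right side to the left, which is injective because period charts are local isomorphisms.

Conversely, let $f$ be Hecke covariant. Let $\mathsf Df$ be its image under the operator $\cE\to\mathfrak{sp}_{2g}^\vee\otimes\cE$ given by the Lie algebra action, where $\cE=\boxtimes\,\mathcal L^{k_i}$. We show that $\mathsf Df=0$.

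Let $B_0=E_0^g$, with the product polarization, and let $\Delta$ be the automorphism group of its polarized Dieudonn\'e module. Then ${\rm Lie}(\Delta)$ is a $\bQ_p$-form of $\mathfrak{sp}_{2g}$. The ring ${\rm End}(B_0)\otimes\bZ_p$ is the full endomorphism ring of that module. So, by the Cayley transform, the prime-to-$p$ quasi-isogenies of $B_0$ that preserve the polarization are dense in a neighbourhood of $1$ in $\Delta$.

Let $\xi$ be a Lagrangian lift of the Hodge filtration, $B_\xi$ the corresponding lift of $B_0$ to $R$, and $F$ the expression of $f$ in the period chart at its jet. Such a quasi-isogeny $\gamma$ lifts to one between $B_\xi$ and $B_{\gamma\xi}$. Applying covariance to a prime-to-$p$ multiple of it gives, as in (\ref{orbit}),
$$\gamma^{-1}F(\gamma\tau(\xi))=F(\tau(\xi))$$
for $\gamma$ near $1$. By density and differentiation, $\mathsf Df$ vanishes at the jet of every $B_\xi$. The lattice argument of \S\ref{ss}, applied to each coordinate, gives $\mathsf Df=0$.

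Now expand $f$ at the jet of the canonical lift of an ordinary abelian variety. There the $r+1$ Lagrangians coincide. So the expansion is a power series $F$ over $K$ in symmetric matrices $\tau_0,\dots,\tau_r$, and it is killed by $\mathfrak{sp}_{2g}$. The element ${\rm diag}(1_g,-1_g)$ acts on terms of degree $n$ by $\pm(2n+g\deg w)$. Hence $F$ is a homogeneous polynomial.

Thus $F$ is an ${\rm Sp}_{2g}$-invariant rational section of $\cE$, regular where all the Lagrangians are transverse to a fixed one. Finitely many Lagrangians always have a common Lagrangian complement, so the translates of this open set cover $\mathbf L^{r+1}$. Therefore $F$ is regular everywhere. The form it defines has the same expansion as $f$, and so equals $f$.

Finite generation follows from Hilbert's theorem on invariants, applied to the finitely generated algebra $\bigl(\bigoplus_{k\geq0}V(k\varpi_g)\bigr)^{\otimes(r+1)}$.
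\end{proof}

\section{Comparison of the various weights}
We close by listing what Theorem \ref{structure} gives in $M^r_p(w)$, according to the signs of the $k_i$. Here $W=\bigotimes\Sym^{-k_j}$ and $W_i=\bigotimes_{j\neq i}\Sym^{-k_j}$, a negative symmetric power being zero.

\begin{center}
\begin{tabular}{||l|l|l||}\hline\hline
weight & elementary forms & integrals\\ \hline
two or more $k_i>0$ & $0$ & $0$\\ \hline
exactly one $k_i>0$ & $\phi^iM(\omega^{k_i}\otimes W_i)$ & $0$\\ \hline
all $k_i\leq0$ & $\sum_i\phi^iM(\omega^{k_i}\otimes W_i)$ & $\bigoplus_\kappa\Hom_{\SL_2}(\Sym^{\kappa-2},W)\otimes\Rel^r_\kappa$\\ \hline
$w=0$ & constants & $\Rel^r_2$\\ \hline
\end{tabular}
\end{center}

\end{document}
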